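\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{convention}[thm]{Convention}

\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[Memory loss without slow variation]{Memory loss for hyperbolic compositions of diffeomorphisms without slow variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study time-dependent compositions of $\cC^{1+\alpha}$ diffeomorphisms that are hyperbolic as a sequence. On tori and infranilmanifolds of any dimension, and in codimension one on any closed manifold, we prove that they forget their initial distribution exponentially fast. The maps may jump from one step to the next, and no mixing is assumed. The hyperbolicity and smoothness constants may be unbounded in time, within the limits familiar from Pesin theory. On a general manifold the only possible obstruction is a finite stretch of the sequence that composes to an Anosov diffeomorphism with two disjoint trapping regions. No such diffeomorphism is known.
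\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Suppose that the state of a system evolves by the rule $x_n=T_nx_{n-1}$, where the map $T_n$ depends on time in a way about which little is known. There is then no invariant measure for the law of $x_n$ to approach. One can still ask whether the laws arising from two regular initial distributions approach each other. If they do, the system is said to lose memory.

Stenlund \cite{S} proved exponential memory loss for compositions of $\cC^2$ Anosov diffeomorphisms of a surface. His sequences stay very close to one transitive map for a long time, then very close to another, and so on through a fixed finite list. This slow variation has a specific purpose. Hyperbolicity is a local property, whereas two distributions can be compared only after the dynamics has brought parts of them together. A slowly varying sequence inherits this global property from the mixing of the reference maps.

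We show that the global property comes for free. For a single Anosov diffeomorphism of an infranilmanifold this is the content of the theorem of Franks and Manning. Its proof uses periodic points, which a sequence does not have. We get around this by closing up the sequence of maps instead of an orbit. Every long hyperbolic sequence contains stretches whose compositions are Anosov diffeomorphisms, and a failure to mix would be visible in one of these.

To our knowledge, earlier memory loss results for sequences of Anosov maps all obtain mixing from an additional hypothesis. The maps are close to each other or vary slowly in \cite{Bakhtin,S,DFGV,GaLu}, and they are linear in \cite{AS}. Hyperbolic sequences in general were studied by Arnoux and Fisher \cite{AF}. Their random counterparts were studied by Gundlach and Kifer \cite{GK}, whose uniqueness theorem for SRB measures assumes a form of transitivity. Huang, Lian and Lu \cite{HLL} assume \emph{topological mixing on fibers}. They verify it for maps with a common invariant measure of full support, and for transitive skew products over minimal rotations. The result closest to ours is due to Liu \cite{Liu}. It gives quenched exponential decay of correlations for uniformly hyperbolic driven $\cC^2$ systems on a surface, assuming mixing on fibers. Uniqueness of the stationary SRB measure for i.i.d.\ compositions with common cones is discussed in \cite{BS}. For other classes of maps, see \cite{OSY} (expanding maps), \cite{DL23} (billiards) and \cite{DD} (conservative random surface diffeomorphisms).

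\subsection{Structure of the paper}
Section~\ref{sec:setting} describes the setting and states the main result, Theorem~\ref{thm:main}. A more general version, Theorem~\ref{thm:tech}, and two corollaries follow in Section~\ref{sec:contrib}. Section~\ref{sec:local} contains the local analysis. In Section~\ref{sec:coupling} we state a Coupling Lemma and deduce all the results from it. The lemma is proved in Section~\ref{sec:proof}. Two facts about hyperbolic splittings are proved in the appendices.

\subsection{Hyperbolic compositions}\label{sec:setting}
Let $\cM$ be a closed connected smooth Riemannian manifold, isometrically embedded in some $\bR^D$, with distance $d$ and normalized volume $dx$. Let $P_x$ be the orthogonal projection of $\bR^D$ onto $T_x\cM$. Linear maps defined on $T_x\cM$ are extended by zero on the normal space. We write $|f|_\gamma$ for the $\gamma$-H\"older seminorm and $\norm f_\gamma=\norm f_\infty+|f|_\gamma$.

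Fix $0<\alpha\le1$ and $0<\lambda<1<\Lambda$. For a $\cC^{1+\alpha}$ diffeomorphism $T$ put
$\norm T=\max(1,\norm{DT}_\infty,|DT|_\alpha)$. The chain rule gives
\begin{equation}\label{eq:chain}
\norm{S\circ T}\le2\norm S\norm T^2 .
\end{equation}
Given such diffeomorphisms $T_1,\dots,T_N$, write $T_{n,m}=T_n\circ\dots\circ T_{m+1}$ and $T_{m,n}=T_{n,m}^{-1}$ for $m<n$, and let $T_{m,m}$ be the identity. We call the sequence \emph{hyperbolic with gauge} $K_0,\dots,K_N\ge1$ if there are splittings $T_x\cM=E^u_m(x)\oplus E^s_m(x)$, of fixed dimensions $d_u,d_s\ge1$, such that for all $x$ and $0\le m<n\le N$:
\begin{itemize}
\item[\bf(H1)] $D_xT_{n,m}E^u_m(x)=E^u_n(T_{n,m}x)$ and $D_xT_{n,m}E^s_m(x)=E^s_n(T_{n,m}x)$.
\item[\bf(H2)] $|D_xT_{n,m}v|\le K_m\lambda^{n-m}|v|$ for $v\in E^s_m(x)$, and\\ $|D_xT_{n,m}v|\ge K_m^{-1}\lambda^{-(n-m)}|v|$ for $v\in E^u_m(x)$.
\item[\bf(H3)] $\norm{T_{n,m}}\le K_m\Lambda^{n-m}$ and $\norm{T_{m,n}}\le K_m\Lambda^{n-m}$.
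\end{itemize}
Infinite sequences are treated in the same way. We assume neither continuity of the splittings nor a bound on their angles. By \eqref{eq:chain}, condition (H3) holds with a suitable $\Lambda$ whenever the norms $\norm{T_n^{\pm1}}$ are bounded.

\begin{thm}[Memory loss]\label{thm:main}
Assume that $\cM$ is an infranilmanifold, for instance a torus, or that $\min(d_u,d_s)=1$. For every $K\geq1$ there are $C>0$ and $0<\theta<1$, depending only on $\cM,\alpha,\lambda,\Lambda,K$, with the following property. If $(T_n)_{n=1}^N$ is hyperbolic with the constant gauge $K$, then
\[
\left|\int f\circ T_{n,0}\,\rho^1\,dx-\int f\circ T_{n,0}\,\rho^2\,dx\right|\le C\norm f_\gamma\norm{\rho^1-\rho^2}_\gamma\,\theta^{\gamma n},\qquad n\le N,
\]
for all $0<\gamma\le\alpha$, all $\gamma$-H\"older $f$ and all $\gamma$-H\"older probability densities $\rho^1,\rho^2$.
\end{thm}

By approximation, the left side tends to zero for every continuous $f$ and all integrable densities, uniformly in the sequence. The assumption $\min(d_u,d_s)=1$ is automatic if $\dim\cM\le3$.

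Theorem~\ref{thm:main} applies to every sequence drawn from a family with bounded norms $\norm{T^{\pm1}}$ and common stable and unstable cones. To obtain the splittings, push a plane field in the unstable cones forward from time $0$, and pull one in the stable cones back from time $N$. The same construction applies to the sequences of \cite{S}; see Section~2.1 there. Their gauge is a constant determined by the reference maps and their neighborhoods. So the main theorem of \cite{S} remains true with no lower bound on the time spent near each reference map.

\subsection{Main contributions}\label{sec:contrib}
Call a diffeomorphism $S$ \emph{split} if there are nonempty open sets $U^1,U^2$ with disjoint closures such that $S(\overline{U^i})\subset U^i$ for $i=1,2$. On an arbitrary manifold we need the following condition.
\begin{itemize}
\item[\bf(NS)] None of the compositions $T_{n,m}$, $m<n$, is a split Anosov diffeomorphism with unstable dimension $d_u$.
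\end{itemize}

\begin{thm}\label{thm:tech}
Let $\cM$ be arbitrary. There is $\ve=\ve(\cM,\alpha,\lambda,\Lambda)>0$ such that for all $K\ge1$ and $0<\kappa\le1$ there are $C>0$ and $0<\theta<1$ with the following property. Let $(T_n)_{n=1}^N$ be a hyperbolic sequence satisfying {\rm(NS)} whose gauge obeys
\begin{equation}\label{eq:slow}
e^{-\ve}\le K_{m+1}/K_m\le e^{\ve},\qquad 0\le m<N.
\end{equation}
Let $0\le k\le N$. Assume that $K_0,K_k,K_N\le K$ and that $K_m\le K$ for at least $\kappa(N-k)$ values of $m\in[k,N]$. Then, for $0<\gamma\le\alpha$ and all $\gamma$-H\"older functions $f,\varphi,\rho$,
\begin{multline}\label{eq:main}
\left|\int(\varphi\circ T_{k,0})(f\circ T_{N,0})\,\rho\,dx-\int(\varphi\circ T_{k,0})\,\rho\,dx\int f\circ T_{N,k}\,dx\right|\\
\le C\norm f_\gamma\norm\varphi_\gamma\norm\rho_\gamma\,\theta^{\gamma(N-k)} .
\end{multline}
\end{thm}

Condition \eqref{eq:slow} restricts only the bounds $K_m$ and does not force $T_{m+1}$ to be close to $T_m$. The proof uses (NS) only for $n-m$ below a constant depending on the same data as $C$ and $\theta$.

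One would like Theorem~\ref{thm:main} to hold on every manifold. We do not prove this, but we identify exactly what it requires.

\begin{cor}\label{cor:equiv}
For each $\cM$ and $\alpha$ the following are equivalent.
\begin{enumerate}
\item[(a)] The conclusion of Theorem~\ref{thm:main} holds on $\cM$ for all $\lambda,\Lambda,K,d_u,d_s$.
\item[(b)] For every infinite hyperbolic sequence on $\cM$ with constant gauge (and any $\lambda,\Lambda$), all smooth $f$ and all smooth probability densities $\rho^1,\rho^2$, one has $\int f\circ T_{n,0}\,(\rho^1-\rho^2)\,dx\to0$.
\item[(c)] No Anosov diffeomorphism of $\cM$ is split.
\end{enumerate}
\end{cor}

A split map has wandering points. Hence a counterexample to (c) would refute the conjecture, going back to \cite{Smale}, that Anosov diffeomorphisms have no wandering points. As far as we know, (c) is open for general $\cM$.

We allow a variable gauge because of random dynamics. Let $\sigma$ be an invertible ergodic transformation of a probability space $(\Omega,\bP)$. Let $\omega\mapsto T_\omega$ be a measurable family of $\cC^{1+\alpha}$ diffeomorphisms with $\ln\norm{T_\omega^{\pm1}}$ integrable, and put $T^n_\omega=T_{\sigma^{n-1}\omega}\circ\dots\circ T_\omega$. We call this a \emph{random Anosov diffeomorphism} if almost surely the two-sided sequence $T_n=T_{\sigma^{n-1}\omega}$ satisfies (H1) and (H2) with $K_m=K(\sigma^m\omega)$. Here $K(\cdot)\ge1$ is measurable and \emph{tempered}, that is, $\ln K(\sigma^m\omega)=o(|m|)$ almost surely.

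\begin{cor}\label{cor:random}
Consider a random Anosov diffeomorphism, and assume that $\cM$ is an infranilmanifold or that $\min(d_u,d_s)=1$. There are a number $\theta<1$, probability measures $\mu_\omega$ with $(T_\omega)_*\mu_\omega=\mu_{\sigma\omega}$, and finite numbers $C(\omega)$, such that almost surely
\begin{align*}
\left|\int f\circ T^n_\omega\,\rho\,dx-\mu_{\sigma^n\omega}(f)\right|&\le C(\omega)\norm f_\gamma\norm\rho_\gamma\,\theta^{\gamma n},\\
\left|\mu_\omega(\varphi\cdot f\circ T^n_\omega)-\mu_\omega(\varphi)\,\mu_{\sigma^n\omega}(f)\right|&\le C(\omega)\norm f_\gamma\norm\varphi_\gamma\,\theta^{\gamma n}
\end{align*}
for all $n\ge0$, $0<\gamma\le\alpha$, and $\gamma$-H\"older $f,\varphi,\rho$ with $\int\rho\,dx=1$. If $K(\omega)$ and $\norm{T_\omega^{\pm1}}$ are bounded, then $C(\omega)$ can be taken constant.
\end{cor}

Compared with \cite{Liu}, this removes the mixing hypothesis, the restriction to surfaces, the continuity in $\omega$ and the uniformity of the constants. It also lowers $\cC^2$ to $\cC^{1+\alpha}$.

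The new step is the closing argument of Section~\ref{sec:proof}. It is modeled on Wolfowitz's theorem \cite{W}, which deduces memory loss for infinite products of stochastic matrices from a property of the finite products. Building trapping regions from pseudo-orbits is Conley's idea \cite{Conley}. The analytic part combines known tools: Pesin-type charts and the graph transform \cite{KH}, standard pairs \cite{CD}, norms that compare nearby disks \cite{GoLi,DL08}, and the weighted seminorms used for Harris' theorem in \cite{HM,HMS}. It needs no invariant foliations, and so no extension of the sequence beyond $[0,N]$. Our constants come from a pigeonhole argument and are far from optimal.

\section{Charts, graphs and standard pairs}\label{sec:local}

\subsection{Block times}
\begin{convention}
We work under the hypotheses of Theorem~\ref{thm:tech}. A constant is \emph{absolute} if it depends only on $\dim\cM$ and $\alpha$. In this section $C$ denotes absolute constants, and $O(1)$ denotes exponents depending only on $\cM,\alpha,\lambda,\Lambda$. We use a small number $\eta\le10^{-3}$, which will be subject to finitely many absolute smallness conditions; the constants $C$ do not depend on it. Dividing $K$ and the gauge by $\eta$, we assume that $K_m\ge1/\eta$ for all $m$.
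\end{convention}

Let $\Pi^u_m(x)$ and $\Pi^s_m(x)$ be the projections of the splitting at time $m$. Lemma~\ref{lem:split} provides $q=O(1)$ and, for any $t\ge2$, a number $H=H(t)$ with the following property. Call $m$ \emph{interior} if $H\ln K_m\le\min(m,N-m)$. For interior $m$ and $*\in\{u,s\}$,
\begin{equation}\label{eq:proj}
\norm{\Pi^*_m(x)}\le K_m^{q},\qquad
\norm{\Pi^*_m(x)-\Pi^*_m(y)}\le K_m^{-t}\quad\text{if } d(x,y)\le K_m^{-H}.
\end{equation}
The number $t$ and a further exponent $R\ge1$ will be fixed in Lemma~\ref{lem:normal}. Put
\[
p_m=\lceil 3\ln K_m/|\ln\lambda|\rceil,\qquad r_m=K_m^{-R},\qquad\delta_m=K_m^{-R-q-2}.
\]
Since $p_m\le(2+3/|\ln\lambda|)\ln K_m$, we can then choose $\ve=\ve(\cM,\alpha,\lambda,\Lambda)$ so that
\begin{equation}\label{eq:eps}
\ve\le\tfrac12|\ln\lambda|,\qquad \ve H\le\tfrac12,\qquad \ve Rp_m\le\tfrac12\ln K_m\quad\text{for all } m .
\end{equation}
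The functions $m\pm H\ln K_m$ are increasing, so the interior times form an interval $[m_-,m_+]$. The \emph{block times} are $m_-$ and its successive images under $m\mapsto m'=m+p_m$, as long as these are interior. For consecutive block times $m<m'$ we write $S=T_{m',m}$. By (H2), (H3) and \eqref{eq:eps},
\begin{equation}\label{eq:block}
\begin{gathered}
\norm{DS|_{E^s_m}}\le K_m^{-2},\qquad\norm{(DS|_{E^u_m})^{-1}}\le K_m^{-2},\qquad\norm S\le K_m^{O(1)},\\
K_m^{-1/2}\le r_m/r_{m'}\le K_m^{1/2},\qquad K_m^{1/2}\le K_{m'}\le K_m^{3/2}.
\end{gathered}
\end{equation}

\subsection{Charts}
Let $\Psi_z$ be the local inverse of the map $\cM\ni x\mapsto P_z(x-z)$ near $z$. It is defined on a ball of fixed radius in $T_z\cM$, with uniform $\cC^2$ bounds. For a block time $m$ choose linear isometries $I^*_{m,z}:\bR^{d_*}\to E^*_m(z)$, $*\in\{u,s\}$, and put
\[
\Phi_{m,z}(a,b)=\Psi_z\big(r_m(I^u_{m,z}a+I^s_{m,z}b)\big).
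\]
The inverse chart is the restriction to $\cM$ of the affine map
\begin{equation}\label{eq:inv}
x\mapsto r_m^{-1}\big((I^u_{m,z})^{-1}\Pi^u_m(z)(x-z),\ (I^s_{m,z})^{-1}\Pi^s_m(z)(x-z)\big).
\end{equation}
We use the norm $\max(|a|,|b|)$, write $B_r$ for the closed $r$-ball about $0$ in $\bR^{d_u}$ or $\bR^{d_s}$, and set $Q=B_3\times B_1$. The matrix
\[
A=A_{m,z}=(r_m/r_{m'})\,(I^u_{m',Sz})^{-1}D_zS\,I^u_{m,z}
\]
satisfies $\norm{A^{-1}}\le\eta$ and $\norm A\le K_m^{O(1)}$, by \eqref{eq:block}.

A \emph{step} from $m$ to $m'$ is a triple $(z,a_0,z')$ with $z,z'\in\cM$, $a_0\in B_2$ and
\[
d\big(S\Phi_{m,z}(a_0,0),z'\big)\le\delta_{m'} .
\]

\begin{lem}[Normal form]\label{lem:normal}
One can choose $t$ and $R$, depending only on $\cM,\alpha,\lambda,\Lambda$, so that for every step the map $F=\Phi_{m',z'}^{-1}\circ S\circ\Phi_{m,z}$ is defined on $Q$ and has the form
\[
F(a,b)=\big(OA(a-a_0),\,Bb\big)+e(a,b).
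\]
Here $O$ and $B$ are linear, $(1-\eta)|v|\le|Ov|\le(1+\eta)|v|$, $\norm B\le\eta$, and $\norm e_\infty+\norm{De}_\infty+|De|_\alpha\le\eta$.
\end{lem}

\begin{proof}
The exponents $O(1)$ below do not depend on $t$, $H$ or $R$. The set $S\Phi_{m,z}(Q)$, which contains $Sz$, lies within distance $K_m^{O(1)-R}$ of $z'$. So if $R$ is large in terms of $H$, then $F$ is defined on $Q$ and $d(Sz,z')\le K_{m'}^{-H}$. By \eqref{eq:proj},
\begin{equation}\label{eq:close}
\norm{\Pi^*_{m'}(z')-\Pi^*_{m'}(Sz)}\le K_{m'}^{-t}\le K_m^{-t/2}.
\end{equation}
We compute $DF(0)$ from \eqref{eq:inv}. Its $uu$ block is $OA$ with $O=(I^u_{m',z'})^{-1}\Pi^u_{m'}(z')I^u_{m',Sz}$, and \eqref{eq:close} gives the claim about $O$. Its $ss$ block $B$ has norm at most $2K_m^{1/2}K_m^{-2}\le\eta$. The off-diagonal blocks would vanish if $\Pi^*_{m'}(z')$ were replaced by $\Pi^*_{m'}(Sz)$, so their norms are at most $K_m^{O(1)-t/2}$. Fix $t$ so that this is at most $K_m^{-2}$. This fixes $H$.

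By \eqref{eq:proj}, \eqref{eq:block} and \eqref{eq:inv}, we have $|DF|_\alpha\le K_m^{O(1)}r_m^\alpha$ on $Q$. This is at most $K_m^{-2}$ once $R$ is large. Finally $|F(a_0,0)|\le r_{m'}^{-1}K_{m'}^q\delta_{m'}\le\eta^2$. Hence the three norms of $e$ are at most $C\eta^2$, and their sum is at most $\eta$.
\end{proof}

\subsection{Graph transform}
A map $g:B_3\to\bR^{d_s}$ is \emph{admissible} if $\norm g_\infty$, $\norm{Dg}_\infty$ and $|Dg|_\alpha$ are at most $1$. Given a step and an admissible $g$, define for $\xi\in B_5$
\[
a(\xi)=a_0+A^{-1}\xi,\qquad \big(\tau_g(\xi),\upsilon_g(\xi)\big)=F\big(a(\xi),g(a(\xi))\big).
\]

\begin{lem}\label{lem:graph}
The map $\tau_g$ is a diffeomorphism onto a set containing $B_4$, and $\tau_g$ and $\tau_g^{-1}|_{B_4}$ have $\cC^{1+\alpha}$ norms at most $C$. Moreover $\tau_g(B_{1/2})\subset B_1$ and $\tau_g^{-1}(B_1)\subset B_2$. The map $g^+=\upsilon_g\circ\tau_g^{-1}|_{B_3}$ is admissible. If $\tilde g$ is also admissible and $\zeta=\norm{g-\tilde g}_\infty$, then
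\[
\norm{\tau_g-\tau_{\tilde g}}_\infty\le\eta\zeta,\qquad
\sup_{B_4}|\tau_g^{-1}-\tau_{\tilde g}^{-1}|\le2\eta\zeta,\qquad
\norm{g^+-\tilde g^+}_\infty\le3\eta\zeta .
\]
\end{lem}

\begin{proof}
The map $G(\xi)=(a(\xi),g(a(\xi)))$ takes values in $Q$, and $\norm{DG}_\infty,|DG|_\alpha\le\eta$. We have $\tau_g=O+e^u\circ G$ and $\upsilon_g=Bg\circ a+e^s\circ G$. So $\tau_g-O$ and $\upsilon_g$ have $\cC^{1+\alpha}$ norms at most $C\eta$. The statements about $\tau_g$ follow from the contraction principle, and then $g^+$ has $\cC^{1+\alpha}$ norm at most $C\eta\le1$.

The same formulas give $\norm{\tau_g-\tau_{\tilde g}}_\infty\le\eta\zeta$ and $\norm{\upsilon_g-\upsilon_{\tilde g}}_\infty\le2\eta\zeta$. The bound on the inverses holds because $\tau_g^{-1}$ is $2$-Lipschitz. Thus $\norm{g^+-\tilde g^+}_\infty\le2\eta\zeta+C\eta\cdot2\eta\zeta\le3\eta\zeta$.
\end{proof}

\subsection{Image of a standard pair}
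A \emph{weight} is an $\alpha/2$-H\"older function $\psi:\bR^{d_u}\to\bR$ supported in $B_1$. For $\nu\in\{\alpha/2,\alpha\}$ a weight satisfies $\norm\psi_\infty\le|\psi|_\nu$ and $\norm\psi_{L^1}\le C|\psi|_\nu$. At a block time $m$, a point $z$, an admissible $g$ and a weight $\psi$ define the signed measure
\[
[z,g,\psi](f)=\int f\big(\Phi_{m,z}(a,g(a))\big)\psi(a)\,da .
\]
If $\psi$ is a probability density, we call $\ell=[z,g,\psi]$ a \emph{standard pair} and put $V(\ell)=|\psi|_{\alpha/2}$.

For any step, a change of variables gives
\begin{equation}\label{eq:push}
S_*\big[z,g,\,|\det A|\,\phi(A(\cdot-a_0))\big]=\big[z',g^+,(\tau_g)_*\phi\big],\qquad
(\tau_g)_*\phi=\frac{\phi}{|\det D\tau_g|}\circ\tau_g^{-1},
\end{equation}
whenever $\phi$ is supported in $B_2$ and both densities are weights. Put $\beta=\alpha/4$.

\begin{lem}\label{lem:image}
There is an absolute constant $C_0\ge1$ such that for consecutive block times $m<m'$ one has a finite decomposition
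$S_*[z,g,\psi]=\sum_j[z_j,g_j,\psi^g_j]$
with the following properties. The points $z_j$ depend only on $m$ and $z$, and the admissible maps $g_j$ do not depend on $\psi$. Furthermore:
\begin{enumerate}
\item[(a)] $\psi_j^g\ge0$ if $\psi\geq0$, the integral of $\psi^g_j$ does not depend on $g$, and $\sum_j\norm{\psi^g_j}_{L^1}=\norm\psi_{L^1}$.
\item[(b)] $\sum_j|\psi_j^g|_\nu\le\frac12|\psi|_\nu+C_0\norm\psi_{L^1}$ for $\nu\in\{\alpha/2,\alpha\}$.
\item[(c)] If $\zeta=\norm{g-\tilde g}_\infty$, then $\norm{g_j-\tilde g_j}_\infty\le3\eta\zeta$ and $\sum_j|\psi^g_j-\psi_j^{\tilde g}|_{\alpha/2}\le C\zeta^\beta|\psi|_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix once and for all a lattice $\mathcal Z\subset\bR^{d_u}$ and a smooth $\chi\ge0$ supported in $B_{1/2}$ with $\sum_{j\in\mathcal Z}\chi(\cdot-j)=1$. Consider those $j\in\mathcal Z$ for which $a_j=A^{-1}j\in B_2$. There are at most $C|\det A|$ of them, because the unit balls around them lie in $A(B_3)$ and have bounded overlap. Put $z_j=S\Phi_{m,z}(a_j,0)$ and
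\[
\phi_j(\xi)=|\det A|^{-1}\chi(\xi)\,\psi\big(A^{-1}(j+\xi)\big).
\]
Then $\psi=\sum_j|\det A|\,\phi_j(A(\cdot-a_j))$. Applying \eqref{eq:push} to the steps $(z,a_j,z_j)$ gives the decomposition, with $g_j=g^+$ and $\psi^g_j=(\tau_g)_*\phi_j$. Property (a) is immediate.

The function $\psi\circ A^{-1}$ has $\nu$-H\"older seminorm at most $\eta^\nu|\psi|_\nu$. The supremum of its modulus on $j+B_{1/2}$ exceeds the average by at most this amount. Therefore
\[
|\phi_j|_\nu\le C|\det A|^{-1}\Big(\eta^\nu|\psi|_\nu+\int_{j+B_{1/2}}|\psi\circ A^{-1}|\Big),
\]
and summing gives
\begin{equation}\label{eq:sum}
\sum_j|\phi_j|_\nu\le C\eta^\nu|\psi|_\nu+C\norm\psi_{L^1}.
\end{equation}
Lemma~\ref{lem:graph} gives $|\psi^g_j|_\nu\le C|\phi_j|_\nu$, so (b) holds for small $\eta$.

The first part of (c) is in Lemma~\ref{lem:graph}. For the second, note that $\tau_g-\tau_{\tilde g}$ is bounded by $\eta\zeta\le1$ and has $\cC^{1+\alpha}$ norm at most $C$. Difference quotients with increment $(\eta\zeta)^{1/2}$ show that $\norm{D\tau_g-D\tau_{\tilde g}}\le C\zeta^{\alpha/2}$ on $B_4$. Together with the bound on $\tau_g^{-1}-\tau_{\tilde g}^{-1}$, this shows that $h=\psi^g_j-\psi^{\tilde g}_j$ satisfies $\norm h_\infty\le C\zeta^{\alpha/2}|\phi_j|_\alpha$. Also $|h|_\alpha\le C|\phi_j|_\alpha$. Hence
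\[
|h|_{\alpha/2}\le(2\norm h_\infty|h|_\alpha)^{1/2}\le C\zeta^\beta|\phi_j|_\alpha ,
\]
and \eqref{eq:sum} completes the proof.
\end{proof}

Let $m<n$ be block times. Iterating the lemma, we write $(T_{n,m})_*[z,g,\psi]$ as a finite sum of measures of the same kind, whose weights $\psi_i$ satisfy
\begin{equation}\label{eq:iter}
\sum_i|\psi_i|_{\alpha/2}\le\tfrac12|\psi|_{\alpha/2}+2C_0\norm\psi_{L^1}.
\end{equation}
In particular, the image of a standard pair $\ell$ is a convex combination of standard pairs over which $V$ has mean at most $\frac12V(\ell)+2C_0$.

\subsection{Two seminorms}
Let $0<c_1\le1/(2C_0)$ be a parameter. For a Lipschitz function $f$ and a block time $m$ define
\[
\Delta_m(f)=\sup_{\ell^1,\ell^2}\frac{|\ell^1(f)-\ell^2(f)|}{2+c_1V(\ell^1)+c_1V(\ell^2)},\qquad
\Gamma_m(f)=\sup_{z,\,g\ne\tilde g,\,\psi}\frac{|[z,g,\psi](f)-[z,\tilde g,\psi](f)|}{\norm{g-\tilde g}_\infty^\beta\,|\psi|_\alpha}.
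\]
Here $\ell^1,\ell^2$ are standard pairs at time $m$, and $\psi$ is a nonzero $\alpha$-H\"older weight. Both quantities are at most $C\norm f_{\Lip}$, where $\norm f_{\Lip}$ is the supremum norm plus the Lipschitz constant.

The closed intervals with center $\ell(f)$ and radius $\Delta_m(f)(1+c_1V(\ell))$ intersect pairwise. They therefore have a common point $\bar f$. Splitting a weight into its positive and negative parts, we get
\begin{equation}\label{eq:center}
|[z,g,\psi](f-\bar f)|\le\Delta_m(f)\big(\norm\psi_{L^1}+2c_1|\psi|_{\alpha/2}\big)\le C\Delta_m(f)|\psi|_{\alpha/2}.
\end{equation}

\begin{lem}\label{lem:LY}
There is an absolute constant $C_1\ge1$ such that for all block times $m<n$ and all standard pairs $\ell^1,\ell^2$ at time $m$,
\begin{gather}
|(\ell^1-\ell^2)(f\circ T_{n,m})|\le\Delta_n(f)\Big(2+c_1\big(\tfrac12V(\ell^1)+\tfrac12V(\ell^2)+4C_0\big)\Big),\label{eq:drift}\\
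\Delta_m(f\circ T_{n,m})\le2\Delta_n(f),\qquad
\Gamma_m(f\circ T_{n,m})\le\tfrac12\Gamma_n(f)+4C_1\Delta_n(f).\label{eq:LY}
\end{gather}
\end{lem}

\begin{proof}
The bound \eqref{eq:drift} follows from \eqref{eq:iter}, and it implies the first part of \eqref{eq:LY}. For a single block, Lemma~\ref{lem:image} gives
\begin{multline*}
([z,g,\psi]-[z,\tilde g,\psi])(f\circ S)\\
=\sum_j\big([z_j,g_j,\psi_j^g]-[z_j,\tilde g_j,\psi^g_j]\big)(f)+\sum_j[z_j,\tilde g_j,\psi^g_j-\psi^{\tilde g}_j](f).
\end{multline*}
With $\zeta=\norm{g-\tilde g}_\infty$, the first sum is at most $C(3\eta\zeta)^\beta|\psi|_\alpha\Gamma_{m'}(f)$ in modulus, by (b) and (c). The weights in the second sum have integral zero, so we may replace $f$ there by $f-\bar f$. By \eqref{eq:center} and (c), that sum is at most $C_1\zeta^\beta|\psi|_\alpha\Delta_{m'}(f)$ in modulus, with $C_1$ absolute. For small $\eta$ we obtain
\[
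\Gamma_m(f\circ S)\le\tfrac12\Gamma_{m'}(f)+C_1\Delta_{m'}(f).
\]
Now iterate, using the first part of \eqref{eq:LY}.
\end{proof}

\section{Coupling Lemma and the proof of Theorems~\ref{thm:tech} and~\ref{thm:main}}\label{sec:coupling}

From here on, constants may also depend on $\cM,\lambda,\Lambda,K,\kappa$, but never on the sequence or on $N$. Put $V_0=16C_0$, and fix a smooth probability density $\chi_0$ supported in $B_1$. Our last conditions on $\eta$ are
\begin{equation}\label{eq:eta}
V_0(2\eta)^{\alpha/2}\le\frac1{2\operatorname{vol}(B_1)},\qquad
\zeta_0:=(6\eta)^\beta|\chi_0|_\alpha\le\frac1{3200\,C_1}.
\end{equation}
A block time $m$ is \emph{good} if $K_m\le K^2$.

\begin{lem}[Coupling Lemma]\label{lem:coupling}
There is an integer $J\geq2$ such that for every $L$ there is $0<c\le\frac12$ with the following property. Let $[m,n]$ be a \emph{window}, meaning that $m$ and $n$ are good block times, $n-m\le L$, and $[m,n]$ contains exactly $J$ good block times. Let $\ell^1,\ell^2$ be standard pairs at time $m$ with $V(\ell^i)\le V_0$. Then
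\[
\ell^i=c\,\ell^i_0+(1-c)\ell^i_1,\qquad i=1,2,
\]
where $\ell^i_0,\ell^i_1$ are standard pairs, $V(\ell^i_1)\le2V_0+2$, and
\[
(T_{n,m})_*\ell^i_0=[z,g^i,\chi_0]\qquad\text{with a common $z$ and}\quad\norm{g^1-g^2}_\infty\le6\eta .
\]
\end{lem}

Given $L$, set $c_1=c/(8V_0)$ and $c_2=c/(800C_1)$, and put $\Theta_m=\Delta_m+c_2\Gamma_m$.

\begin{lem}\label{lem:contract}
For block times $m\le n$ one has $\Theta_m(f\circ T_{n,m})\le3\Theta_n(f)$. If $[m,n]$ contains a window starting at $m$, then
\[
\Theta_m(f\circ T_{n,m})\le(1-c/200)\,\Theta_n(f).
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:LY}. For the second, write $\Delta=\Delta_n(f)$, $\Gamma=\Gamma_n(f)$ and $h=f\circ T_{n,m}$. Let $\ell^1,\ell^2$ be standard pairs at time $m$, and put $v=V(\ell^1)+V(\ell^2)$.

If $v>V_0$, then \eqref{eq:drift} gives $|(\ell^1-\ell^2)(h)|\le\Delta(2+\frac34c_1v)$. Since $c_1v\ge c/8$, this is at most $(1-c/100)\Delta\,(2+c_1v)$.

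If $v\le V_0$, we apply the Coupling Lemma. At the end $n_1$ of the window, \eqref{eq:LY} gives $\Gamma_{n_1}(f\circ T_{n,n_1})\le\Gamma+4C_1\Delta$. Using this for the pairs $\ell^i_0$ and \eqref{eq:drift} for the pairs $\ell^i_1$, we find
\[
|(\ell^1-\ell^2)(h)|\le c\zeta_0(\Gamma+4C_1\Delta)+(1-c)(2+4c_1V_0)\Delta\le(2-c)\Delta+c\zeta_0\Gamma .
\]

The two cases together show that $\Delta_m(h)\le(1-c/100)\Delta+c\zeta_0\Gamma$. By \eqref{eq:eta} we have $c\zeta_0\le c_2/4$. Adding $c_2$ times the second part of \eqref{eq:LY} gives $\Theta_m(h)\le(1-c/200)\Delta+\frac34c_2\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
The left side of \eqref{eq:main} is at most $2\norm f_\infty\norm\varphi_\infty\norm\rho_\infty$, so we may assume that $N-k$ is large.

\emph{Counting windows.} Since $K_0,K_N\le K$ and $\ve H\le\frac12$, both $m_-$ and $N-m_+$ are at most $\lceil2H\ln K\rceil$. Every interior time $i$ lies in $[m,m+p_m)$ for some block time $m$. Then $K_m\le K_iK_m^{1/2}$ by \eqref{eq:eps}, that is, $K_m\le K_i^2$. In particular, if $K_i\le K$, then $m$ is good and $p_m$ is at most a constant $\bar p$.

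Let $k_+$ be the first block time $\ge k$ and $n_+$ the last block time. The observation above, applied to $i=k$ (if $k$ is interior) and to $i=m_+$, shows that $k_+-k$ and $N-n_+$ are bounded. It also shows that $[k_+,n_+]$ contains at least $(\kappa(N-k)-C)/\bar p$ good block times. Divide these into disjoint groups of $J$ consecutive ones. There are at least $\kappa_1(N-k)$ groups, where $\kappa_1=\kappa/(2J\bar p)$. Their spans add up to at most $N-k$, so at least half of them are windows for $L=2/\kappa_1$.

Let $f,\varphi,\rho$ be Lipschitz. Apply Lemma~\ref{lem:contract} between the starting times of successive windows, and once more at each end of $[k_+,n_+]$. Since $\norm{T_{N,n_+}}\le C$, the function $h=f\circ T_{N,k_+}$ satisfies
\begin{equation}\label{eq:decay}
\Delta_{k_+}(h)\le C\theta_1^{N-k}\norm f_{\Lip},\qquad\theta_1=(1-c/200)^{\kappa_1/2}.
\end{equation}

\emph{Decomposing smooth measures.} Let $m$ be a block time with $K_m\le C$, and let $\rho'$ be $\alpha$-H\"older. By \eqref{eq:proj} and \eqref{eq:inv}, each set $\Phi_{m,z}(B_{1/2}\times B_{1/2})$ contains a ball about $z$ of radius at least $1/C$. Take a partition of unity subordinate to a bounded number of these balls, and apply Fubini's theorem in each chart. This writes $\rho'dx$ as a bounded number of integrals, over $b\in B_{1/2}$, of measures $[z,g,\psi]$ with $g\equiv b$ and $|\psi|_{\alpha/2}\le C\norm{\rho'}_\alpha$.

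We apply this at time $m_-$ to $(T_{m_-,0})_*(\rho\,dx)$, whose density has $\alpha$-H\"older norm at most $C\norm\rho_{\Lip}$. Push each $[z,g,\psi]$ forward to time $k_+$ by \eqref{eq:iter}, and multiply it by $\varphi\circ T_{k,k_+}$. This multiplies the seminorms of the weights by at most $C\norm\varphi_{\Lip}$. With the constant $\bar h$ from \eqref{eq:center}, the bound \eqref{eq:decay} now gives
\[
\left|\int(\varphi\circ T_{k,0})(f\circ T_{N,0}-\bar h)\,\rho\,dx\right|\le C\theta_1^{N-k}\norm f_{\Lip}\norm\varphi_{\Lip}\norm\rho_{\Lip}.
\]
Decomposing $(T_{k_+,k})_*dx$ at time $k_+$ gives in the same way
\[
\left|\int f\circ T_{N,k}\,dx-\bar h\right|\le C\theta_1^{N-k}\norm f_{\Lip}.
\]
These two bounds prove \eqref{eq:main} with Lipschitz norms and the factor $\theta_1^{N-k}$.

\emph{H\"older functions.} For $0<s\le1$, the function $f_s(x)=\inf_y\big(f(y)+|f|_\gamma s^{\gamma-1}d(x,y)\big)$ satisfies $\norm{f-f_s}_\infty\le s^\gamma|f|_\gamma$ and $\norm{f_s}_{\Lip}\le s^{-1}\norm f_\gamma$. Approximate $f$, $\varphi$ and $\rho$ in this way. The left side of \eqref{eq:main} is then at most $C(s^\gamma+s^{-3}\theta_1^{N-k})\norm f_\gamma\norm\varphi_\gamma\norm\rho_\gamma$. Choosing $s=\theta_1^{(N-k)/4}$ proves the theorem with $\theta=\theta_1^{1/4}$.
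\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use two classical results. An Anosov diffeomorphism of a closed connected manifold has no wandering points if the manifold is an infranilmanifold (Franks \cite{F}, Manning \cite{Man}), or if its stable or unstable bundle is one-dimensional (Newhouse \cite{New}).

Suppose $S$ is split. The open set $U^1\setminus S(\overline{U^1})$ is nonempty, since otherwise $U^1$ would be a proper nonempty subset of $\cM$ that is both open and closed. Its forward images lie in $S(\overline{U^1})$, so its points are wandering. Hence (NS) holds. Apply Theorem~\ref{thm:tech} to $T_1,\dots,T_n$ with $k=0$, $\kappa=1$, $\varphi=1$ and $\rho=\rho^1-\rho^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Statement (c) implies (NS), and hence (a) as in the last proof. Clearly (a) implies (b). Suppose (c) fails. Being Anosov and being split are $\cC^1$-open properties, so there is a smooth split Anosov diffeomorphism $S$. Take $T_n=S$, densities $\rho^i$ supported in $U^i$, and a smooth $f$ equal to $1$ on $U^1$ and to $0$ on $U^2$. The integral in (b) then equals $1$ for all $n$.
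\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Put $w(\omega)=2\max(\norm{T_\omega},\norm{T_\omega^{-1}})^2$ and choose $\Lambda$ with $\ln\Lambda>\int\ln w\,d\bP$. By \eqref{eq:chain}, condition (H3) holds with the gauge $K'(\sigma^m\omega)$, where
\[
K'(\omega)=\sup_{n\ge0}\Lambda^{-n}\prod_{0\le j<n}w(\sigma^j\omega).
\]
By the ergodic theorem, the two-sided partial sums $\Sigma_n$ of $\ln(w/\Lambda)$ along the orbit equal $-c'n+o(|n|)$ for some $c'>0$. Hence $\ln K'(\sigma^m\omega)=\sup_{n\ge m}(\Sigma_n-\Sigma_m)=o(|m|)$. It follows that
\[
\hat K(\omega)=\sup_{j\in\mathbb Z}e^{-\ve|j|}\max(K,K')(\sigma^j\omega)
\]
is finite almost surely, and that $K_m=\hat K(\sigma^m\omega)$ is a gauge satisfying \eqref{eq:slow}. Choose $K_*$ with $\bP(\hat K\le K_*)>\frac12$, and let $G=\{m:K_m\le K_*\}$. Almost surely $G$ has a density greater than $\frac12$ in both directions. We use Theorem~\ref{thm:tech} with $K_*$ and $\kappa=\frac12$. Condition (NS) holds as in the proof of Theorem~\ref{thm:main}.

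Put $\nu_{n,j}=(T_{n,j})_*dx$. Let $j\le k\le n$ belong to $G$, with $|G\cap[k,n]|\ge(n-k)/2$. Applied on $[j,n]$ with $\varphi=\rho=1$, the bound \eqref{eq:main} gives
\[
|\nu_{n,j}(f)-\nu_{n,k}(f)|\le C\theta^{\gamma(n-k)}\norm f_\gamma .
\]
So $\nu_{n,j}$ converges weakly to a limit $\mu_n$ as $j\to-\infty$ in $G$. This holds first for $n\in G$, and then for all $n$ by pushing forward. The measures $\mu_\omega=\mu_0$ are equivariant. Letting $j\to-\infty$ in \eqref{eq:main} with $\rho=1$, we obtain
\[
|\mu_k(\varphi\cdot f\circ T_{n,k})-\mu_k(\varphi)\nu_{n,k}(f)|\le C\theta^{\gamma(n-k)}\norm f_\gamma\norm\varphi_\gamma ,
\]
and in particular $|\mu_n(f)-\nu_{n,k}(f)|\le C\theta^{\gamma(n-k)}\norm f_\gamma$. Combined with \eqref{eq:main} on $[k,n]$, these give both inequalities of the corollary between the times $k$ and $n$.

To pass to an interval $[0,n]$ with $n$ large, let $k$ and $n_1$ be the first and last elements of $G\cap[0,n]$. The density condition holds on $[k,n_1]$, and $n-n_1=o(n)$. Transporting $\rho$ and $\varphi$ to time $k$ costs a factor depending only on $\omega$. Replacing $f$ by $f\circ T_{n,n_1}$ costs a factor $(K_*\Lambda^{n-n_1})^\gamma$, which is absorbed by increasing $\theta$. Small $n$ are absorbed in $C(\omega)$. In the bounded case we take a constant gauge, and $G=\mathbb Z$.
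\end{proof}

\section{Proof of the Coupling Lemma}\label{sec:proof}

\subsection{Outline of the proof}
At good block times the splittings fall, up to a small error, into a bounded number of classes. The composition between two times in the same class is an Anosov diffeomorphism. Next we follow the sets that pseudo-orbits can reach from two given points, recorded on a fixed finite cover. If these two sets stayed apart for too long, they would both repeat at two times in the same class, contrary to (NS). So two pseudo-orbits merge, and the graph transform carries a part of each standard pair along them.

\subsection{Closing the sequence}
Fix a finite $K^{-2H}$-dense set $Y\subset\cM$. Partition the $D\times D$ matrices of norm at most $K^{2q}$ into finitely many cells of diameter at most $10^{-3}$. The \emph{color} of a good block time $m$ is the list of the cells containing $\Pi^u_m(y)$, $y\in Y$. The number $J_0$ of possible colors does not depend on the sequence.

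\begin{lem}\label{lem:closing}
If good block times $m<n$ have the same color, then $T_{n,m}$ is an Anosov diffeomorphism with unstable dimension $d_u$.
\end{lem}

\begin{proof}
By \eqref{eq:proj}, $\norm{\Pi^u_m(x)-\Pi^u_n(x)}\le\frac1{100}$ for every $x$. The same holds for $\Pi^s=P-\Pi^u$. For $i\in\{m,n\}$ put $|v|_i=\max(|\Pi^u_iv|,|\Pi^s_iv|)$. These norms are uniformly equivalent to $|v|$, and $|v|\le2|v|_i$. Thus
\begin{equation}\label{eq:swap}
|\Pi^*_mw-\Pi^*_nw|\le\tfrac1{50}\min(|w|_m,|w|_n)
\end{equation}
for every tangent vector $w$. Define the cones
\[
\cC^u=\{v:|\Pi^s_mv|\le|\Pi^u_mv|\},\qquad\cC^s=\{v:|\Pi^u_mv|\le|\Pi^s_mv|\}.
\]
Let $w=DT_{n,m}v$. By (H1) and \eqref{eq:block}, $|\Pi^u_nw|\ge4|\Pi^u_mv|$ and $|\Pi^s_nw|\le\frac14|\Pi^s_mv|$.

If $v\in\cC^u$, then $|w|_n=|\Pi^u_nw|\ge4|v|_m$ and $|\Pi^s_nw|\le\frac1{16}|w|_n$. By \eqref{eq:swap}, $w\in\cC^u$ and $|w|_m\ge3|v|_m$.

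If $w\in\cC^s$, then \eqref{eq:swap} gives $|\Pi^s_nw|\ge\frac{49}{50}|w|_m$ and $|\Pi^u_nw|\le\frac{51}{50}|w|_m$. Hence $v\in\cC^s$ and $|v|_m\ge3|w|_m$.

The claim now follows from Lemma~\ref{lem:cone}.
\end{proof}

\subsection{Merging pseudo-orbits}
Let $\delta=K^{-2(R+q+2)}$, so that $\delta\le\delta_m$ at all good block times. Fix a finite cover $\mathcal O$ of $\cM$ by open sets of diameter at most $\delta$, and put $J_1=4^{|\mathcal O|}J_0+1$.

\begin{lem}\label{lem:merge}
Let $t_0<\dots<t_{J_1}$ be good block times and $x^1_0,x^2_0\in\cM$. There are $1\le l\le J_1$ and points $x^i_1,\dots,x^i_l$, $i=1,2$, such that $x^1_l=x^2_l$ and
\[
d\big(T_{t_j,t_{j-1}}x^i_{j-1},\,x^i_j\big)\le\delta,\qquad1\le j\le l .
\]
\end{lem}

\begin{proof}
Put $X^i_0=\{x^i_0\}$. Recursively, let $U^i_j$ be the union of the members of $\mathcal O$ that meet $T_{t_j,t_{j-1}}X^i_{j-1}$, and let $X^i_j=\overline{U^i_j}$. Every point of $X^i_j$ is the endpoint of a pseudo-orbit of the required kind starting at $x^i_0$. It therefore suffices to show that $X^1_l\cap X^2_l\ne\varnothing$ for some $l\geq1$.

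Suppose not. The triple consisting of $U^1_j$, $U^2_j$ and the color of $t_j$ takes at most $4^{|\mathcal O|}J_0$ values. So it takes the same value at two indices $1\le j<l\le J_1$. By Lemma~\ref{lem:closing}, $T_{t_l,t_j}$ is Anosov with unstable dimension $d_u$. Since $\mathcal O$ covers $\cM$, each $U^i_h$ contains the image of $X^i_{h-1}$. Consequently
\[
T_{t_l,t_j}\big(\overline{U^i_j}\big)\subset U^i_l=U^i_j,\qquad i=1,2 .
\]
The sets $U^1_j$ and $U^2_j$ are nonempty and open, and their closures are disjoint. Thus $T_{t_l,t_j}$ is split, contradicting (NS).
\end{proof}

\subsection{Coupling step}
Take $J=J_1+3$, and let $m<t_0<\dots<t_{J_1}<n$ be the good block times of a window. Write $\ell^i=[z^i,\hat g^i,\psi^i]$, and let $a^i$ be a maximum point of $\psi^i$. Then $\psi^i(a^i)\ge1/\operatorname{vol}(B_1)$, and \eqref{eq:eta} gives
\begin{equation}\label{eq:lower}
\psi^i\ge\frac1{2\operatorname{vol}(B_1)}\qquad\text{on } a^i+B_{2\eta}.
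\end{equation}
In particular, this ball lies in $B_1$.

For each $i$ we build a chain of steps from time $m$ to time $n$. The first step is $(z^i,a^i,S\Phi_{m,z^i}(a^i,0))$. All later steps have $a_0=0$, so they are specified by the chart centers. The centers follow a true orbit until time $t_0$, where they arrive at a point $x^i_0$. They then follow the pseudo-orbit of Lemma~\ref{lem:merge}, whose jumps occur at good block times and are allowed by the definition of a step. From time $t_l<n$ on, both chains follow the true orbit of $x^1_l=x^2_l$, ending at a common point $z$.

Apply the graph transform to $\hat g^i$ along the $i$th chain, and call the result $g^i$. At time $t_l$ the two graphs lie in the same chart and differ by at most $2$. At least one common step follows. So $\norm{g^1-g^2}_\infty\le6\eta$ by Lemma~\ref{lem:graph}.

Now start from the weight $\chi_0$ at time $n$ and read \eqref{eq:push} backward along the chain. Each step turns a probability density supported in $B_1$ into one supported in $a_0+B_{2\eta}\subset B_1$. It multiplies the $\alpha/2$-H\"older seminorm by at most $C\norm A^{d_u+1}$. There are at most $L$ steps, and the gauge is at most $K^2e^{\ve L}$ throughout the window. We thus obtain a probability density $\psi^i_0$ supported in $a^i+B_{2\eta}$ such that
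\[
(T_{n,m})_*[z^i,\hat g^i,\psi^i_0]=[z,g^i,\chi_0],\qquad\norm{\psi^i_0}_\infty\le|\psi^i_0|_{\alpha/2}\le C_2,
\]
where $C_2\ge1$ depends on $K$ and $L$ but not on the sequence or the pairs. Put
\[
c=\frac1{2C_2}\min\Big(1,\frac1{\operatorname{vol}(B_1)}\Big),\qquad\psi^i_1=\frac{\psi^i-c\,\psi^i_0}{1-c}.
\]
By \eqref{eq:lower}, $\psi^i_1$ is a probability density, and $|\psi^i_1|_{\alpha/2}\le2(V_0+1)$. The pairs $\ell^i_0=[z^i,\hat g^i,\psi^i_0]$ and $\ell^i_1=[z^i,\hat g^i,\psi^i_1]$ have the properties claimed in Lemma~\ref{lem:coupling}.\qed

\appendix

\section{Uniform continuity of the splitting}

The following is a finite-time version of the usual continuity estimate for hyperbolic splittings; compare \cite[Appendix B]{S}.

\begin{lem}\label{lem:split}
Assume {\rm(H1)--(H3)}, $K_m\ge2$, and \eqref{eq:slow} with $\ve\le\frac12|\ln\lambda|$. There is $q=O(1)$, and for each $t\ge2$ there is $H=H(t,\cM,\alpha,\lambda,\Lambda)$, such that \eqref{eq:proj} holds whenever $H\ln K_m\le\min(m,N-m)$.
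\end{lem}

\begin{proof}
Write $K=K_m$ and $\Pi^*=\Pi^*_m$. Given $t_1\ge2$, let $n$ be the least integer with $\lambda^{n/2}\le K^{-t_1}$. If $H$ is large in terms of $t_1$, the times $m\pm n$ lie in $[0,N]$. Put $X=K^{t_1-1}\ge2$ and $L^\pm_x=D_xT_{m\pm n,m}$. We have $K_{m-n}\le K\lambda^{-n/2}$. So (H2) shows that $L^+_x$ expands $E^u_m(x)$ and contracts $E^s_m(x)$ by at least the factor $X$, and that $L^-_x$ does the opposite. By (H3), $\norm{T_{m\pm n,m}}\le K^{O(t_1)}$.

For $v\in\bR^D$ we get $X|\Pi^u(x)v|\le|L^+_xv|+X^{-1}(|v|+|\Pi^u(x)v|)$, and symmetrically for $\Pi^s$. Hence
\begin{equation}\label{eq:app}
|\Pi^u(x)v|\le2X^{-1}(|L^+_xv|+|v|),\qquad|\Pi^s(x)v|\le2X^{-1}(|L^-_xv|+|v|).
\end{equation}
The choice $t_1=2$ gives $\norm{\Pi^*(x)}\le K^q$ with $q=O(1)$.

Now let $t_1$ be arbitrary and $d(x,y)\le K^{-H}$, with $H$ so large that $\norm{L^\pm_x-L^\pm_y}\le1$. A unit vector $v\in E^s_m(y)$ has $|L^+_xv|\le2$, so $|\Pi^u(x)v|\le6/X$ by \eqref{eq:app}. Thus $\norm{\Pi^u(x)\Pi^s(y)}\le6K^q/X$, and likewise with $u$ and $s$ interchanged. The identity
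\[
\Pi^u(x)-\Pi^u(y)=\Pi^u(x)(P_x-P_y)+(P_x-P_y)\Pi^u(y)+\Pi^u(x)\Pi^s(y)-\Pi^s(x)\Pi^u(y)
\]
gives $\norm{\Pi^u(x)-\Pi^u(y)}\le2K^q(\norm{P_x-P_y}+6/X)$. The same bound holds for $\Pi^s$. It is at most $K^{-t}$ if we take $t_1=t+q+6$ and then $H$ large.
\end{proof}

\section{A cone criterion}

We record the standard cone criterion in a form that does not require the cones to be continuous.

\begin{lem}\label{lem:cone}
Let $S$ be a $\cC^1$ diffeomorphism of $\cM$. Suppose that each $T_x\cM$ carries a norm $|\cdot|_*$, uniformly equivalent to the Riemannian one, and closed cones $\cC^u(x)$ and $\cC^s(x)$ containing subspaces of dimensions $d_u$ and $d_s$, where $d_u+d_s=\dim\cM$. Suppose that $DS$ preserves $\cC^u$, that $DS^{-1}$ preserves $\cC^s$, and that each expands the vectors of its cone by a factor at least $3$ in $|\cdot|_*$. Then $S$ is Anosov with unstable dimension $d_u$.
\end{lem}

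\begin{proof}
Pull back to $x$ a $d_s$-dimensional subspace of $\cC^s(S^jx)$, and let $E^s(x)$ be a limit point of the resulting subspaces as $j\to\infty$. Then $E^s(x)\subset\cC^s(x)$, and $|DS^iv|_*\le3^{-i}|v|_*$ for $v\in E^s(x)$ and $i\ge0$. Define $E^u(x)\subset\cC^u(x)$ symmetrically.

Nonzero vectors in $E^u(x)$ grow exponentially under forward iteration. So $T_x\cM=E^u(x)\oplus E^s(x)$, and $E^s(x)$ is exactly the set of vectors with bounded forward orbit. Likewise $E^u(x)$ is the set of vectors with bounded backward orbit. The splitting is therefore invariant and uniformly hyperbolic. It is continuous because the uniform contraction estimates pass to limits.
\end{proof}

\end{document}
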